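\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{informal}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{invariant}[lemma]{Invariant}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cnt}{\mathrm{cnt}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\proc}[2]{\par\medskip\noindent\fbox{\parbox{0.97\linewidth}{\textbf{Procedure #1.} #2}}\par\medskip}

\title{Fully Dynamic Spanners via Partial Spanners:\\ Optimal Size in Polylogarithmic Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
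The fully dynamic spanner problem asks to maintain a sparse subgraph that approximates all distances in an $n$-vertex unweighted graph whose edges are inserted and deleted. For every $k$, we maintain a spanner with stretch $2k-1$ and $O(n^{1+1/k})$ edges in $O(\log^2 n)$ expected amortized update time against an oblivious adversary. This size is optimal under the girth conjecture of Erd\H{o}s, and the bounds on size and stretch hold with certainty after every update.

\medskip
The best previous algorithm for general $k$, due to Forster and Goranci [STOC'19], has expected size $O(n^{1+1/k}\log n)$ and update time $O(k\log^2 n)$. We improve both bounds. For $k=\lceil\log n\rceil$ we obtain $O(n)$ edges with the optimal stretch $O(\log n)$, improving on the stretch $O(\log n\cdot\mathrm{poly}(\log\log n))$ of Ghaffari and Koo [2025].

\medskip
Our main tool is a spanner with a controlled number of exceptions. For $1\le\lambda\le n^{1/k}$, every graph has a subgraph with only $O(n^{1+1/k}/\lambda)$ edges that gives stretch $2k-1$ to all but $O(\lambda^7n^{1+1/k})$ of its edges. We maintain such a subgraph efficiently under deletions.

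\medskip
We also give an algorithm with expected size $O(kn^{1+1/k})$ that spends $O(2^k)$ expected time on each update. Hence for every fixed $k$, optimal size and constant update time can be achieved together.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A \emph{spanner} with \emph{stretch} $2k-1$ of an undirected graph $G$ is a subgraph in which every distance is at most $2k-1$ times the corresponding distance in $G$. Its \emph{size} is its number of edges. All graphs in this paper are simple and unweighted, and $n$ is the number of vertices.

Every graph has a $(2k-1)$-spanner of size $O(n^{1+1/k})$ \cite{ADDJS93}. The girth conjecture of Erd\H{o}s, which is known for $k=1,2,3,5$, implies that this is tight. At the sparse end, $O(n)$ edges suffice for stretch $O(\log n)$, and graphs of high girth show unconditionally that this stretch is best possible for linear size.

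Ausiello, Franciosa and Italiano \cite{AFI06} initiated the study of spanners under edge insertions and deletions. The natural target is to match the static trade-off with a small update time. Early results were limited to stretch at most $6$ \cite{AFI06,Bas06} or needed polynomial time per update \cite{Bas06,Elk11}. For general $k$, the fastest known algorithms are the following. All of them assume an oblivious adversary, and their size and time bounds are in expectation.
\begin{itemize}
\item Stretch $2k-1$, size $O(n^{1+1/k}\log n)$ and amortized time $O(k\log^2n)$, by Forster and Goranci \cite{FG19}, who improved both bounds of Baswana, Khurana and Sarkar \cite{BKS12} by a factor of $k$.
\item Stretch $2k-1$, size $O(k^8n^{1+1/k}\log^2n)$ and amortized time $O(7^{k/2})$ \cite{BKS12}. A variant by Bernstein, Forster and Henzinger \cite{BFH21} spends $2^{O(k)}\log n$ expected time on each update and has size $O(n^{1+1/k}\log^6n\log\log n)$.
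\item Stretch $O(\log n\cdot\mathrm{poly}(\log\log n))$, size $O(n)$ and polylogarithmic amortized time, by Ghaffari and Koo \cite{GK25}.
\end{itemize}
Each misses the static trade-off by a factor that grows with $n$. Forster and Goranci point out this gap, and close it when only deletions are allowed.

\paragraph{Our Result.} We close the gap in the fully dynamic setting, for all $k$ at once.

\begin{informal}[\textbf{Informal}]
For every $k$, a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges can be maintained under edge insertions and deletions in $O(\log^2 n)$ expected amortized update time.
\end{informal}

The hidden constants do not depend on $k$. Compared with \cite{FG19}, this saves a factor of $\log n$ in size and a factor of $k$ in time, and the size bound holds always rather than in expectation. To our knowledge, it also gives the first linear-size spanner with logarithmic stretch and polylogarithmic update time. The time bound assumes an oblivious adversary, as in the works above. The formal statement is Theorem~\ref{thm:main}.

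\paragraph{Constant Update Time.} For small $k$ we give a second, simpler algorithm (Theorem~\ref{thm:const}). It has expected size $O(kn^{1+1/k})$ and spends $O(2^k)$ expected time on each update, with no amortization. This improves both the size and the time of the $O(7^{k/2})$ algorithm of \cite{BKS12}.

\paragraph{Recent related work.} Much of the recent work on dynamic spanners concerns adaptive adversaries. Bernstein et al.~\cite{BBG22} obtain polylogarithmic stretch and update time in that model. Bhattacharya, Saranurak and Sukprasert \cite{BSS22} obtain stretch $2k-1$, size $O(n^{1+1/k}\log n)$ and logarithmic amortized recourse, with polynomial update time. Chuzhoy and Parter \cite{CP25} obtain sublogarithmic stretch deterministically with small polynomial update time. These results are incomparable with ours.

\subsection{Technical overview}

\paragraph{The approach of \cite{BKS12,FG19}.} The polylogarithmic algorithms of these papers start from a deletions-only structure and apply the method of Bentley and Saxe \cite{BS80}. The edges are split into $O(\log n)$ layers of geometrically growing size, each with its own spanner. The extra $\log n$ in the size is the number of layers. A constant number of layers removes it, but makes rebuilding polynomially expensive, unless the graph has only $n^{1+1/k}\,\mathrm{polylog}\,n$ edges. Taking a spanner of the union of the spanners also removes it, but squares the stretch.

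\paragraph{An $O(2^k)$ update time algorithm.} Our first algorithm has no layers. It uses the sampled hierarchy and the cluster-to-cluster edges of Baswana and Sen \cite{BS07}. As in \cite{BKS12,BFH21}, a vertex attaches to a sampled cluster through a random edge, called its hook. The danger is that the hook is chosen from few candidates while many edges depend on it. We let each vertex scan its edges in random order until it meets a sampled cluster, and connect it directly to every cluster met on the way. The event ``$x$ is the hook and $y$ depends on it'' then has the same probability as the event with $x$ and $y$ exchanged. Thus at most one edge depends on any given edge in expectation, however uneven the clusters are.

\paragraph{An $O(\log^2n)$ update time algorithm.} Our main algorithm keeps the layers and makes the spanner of each layer smaller by a factor of $\lambda\approx\log n$. Under the girth conjecture, such a subgraph cannot always serve all edges. We show that it can serve all but $O(\lambda^7n^{1+1/k})$ of them, however dense the layer is. The exceptions from all layers form a graph sparse enough for a constant number of layers. Every edge is served directly by one of the two structures, so their stretches do not multiply.

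To get below the optimal size, we run the random-shift clustering of Miller, Peng and Xu \cite{MPX13} twice, with the \emph{same} random numbers and two different rates. This clustering underlies the spanners of \cite{MPVX15,EN17,FG19}. At the first rate a vertex needs only $O(n^{1/k}/\lambda)$ edges, but some vertices are too far from their centers. The key observation is that each such vertex is within distance $(k-1)/2$ of its center at the second rate. Among these vertices, one edge per \emph{pair} of clusters gives stretch $2k-1$. A pair of clusters joined by $\lambda^8$ edges involves at least $\lambda^4$ vertices, so there are few such pairs. The other pairs carry few edges in total, and those edges are the exceptions.

This saving needs $n^{1/k}=\Omega(\log n)$. For larger $k$ we instead isolate a sparse graph of exceptions by contracting random stars, a step also used in \cite{GK25}. One round of contraction suffices here, and we compensate for it exactly by using a smaller stretch in the contracted graph.

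\paragraph{The role of randomness.} The deletions-only structure monitors its own size and work, and draws new random numbers whenever either is too large. A potential function that depends only on the graph shows that it restarts $O(\log n)$ times in expectation. This makes the size bound certain and saves the factor of $k$ in time. We isolate the probabilistic estimates in Lemmas~\ref{lem:op} and~\ref{lem:stable}, whose proofs are deferred to Sections~\ref{sec:prob1} and~\ref{sec:prob2}.

\section{Preliminaries}

\paragraph{Notation and Model.} We write $d(u,v)$ for distance and $\log$ for the binary logarithm. We assume $n\ge2$ and $k\le\lceil\log n\rceil$. Replacing a larger $k$ by $\lceil\log n\rceil$ improves the stretch and changes $n^{1/k}$ by a factor of at most two.

A fully dynamic algorithm starts from an empty graph on a fixed vertex set $V$, after $O(n)$ preprocessing time. After each update it lists the changes to the spanner. The adversary is \emph{oblivious}: the update sequence is independent of the algorithm's random choices. We use a word RAM with $\Theta(\log n)$-bit words and dictionaries with constant expected time per operation. A random \emph{priority} is a uniform real in $(0,1)$. Priorities are only compared with each other, so their words can be generated on demand at constant expected overhead. A union of several edge sets is maintained with one counter per edge.

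\paragraph{Partial Spanners.} A subgraph $H$ \emph{spans} an edge $uv$ if it contains a $u$--$v$ walk of length at most $2k-1$. Replacing each edge of a shortest path by such a walk gives the following.

\begin{fact}
A subgraph of $G$ that spans every edge of $G$ is a $(2k-1)$-spanner of $G$.
\end{fact}

\begin{definition}
A \emph{partial spanner} of $G$ is a pair $(H,X)$ of subsets of its edges such that $H$ spans every edge of $G$ outside $X$. The edges of $X$ are the \emph{exceptions}.
\end{definition}

\section{An $O(2^k)$-Update Time Algorithm}\label{sec:alg1}

Let $p:=1/\lceil n^{1/k}\rceil$. The spanner $H$ is built from two copies of a structure that we call a chain.

\subsection{Levels, Colors and Hooks}

A \emph{chain of length $\ell$} is given a designated endpoint for each edge. At every level $i\in\{0,\dots,\ell\}$, one endpoint of an edge $x$ is its \emph{tail} $\tail_i(x)$ and the other is its \emph{owner}. The endpoints exchange roles from each level to the next, and $\tail_\ell(x)$ is the designated endpoint. For each level $i<\ell$, every vertex is \emph{marked} with probability $p$, and every edge receives a random priority when it is inserted. All these choices are independent. A mark is drawn when it is first needed and never changes.

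The chain defines edge sets $E=E_0\supseteq\dots\supseteq E_\ell$ and a \emph{color} $\chi_i(x)\in V$ for each $x\in E_i$, starting from $\chi_0(x):=\tail_0(x)$. For $i<\ell$, each vertex $v$ treats the edges of $E_i$ that it owns as follows, using the marks and priorities of level $i$.
\begin{itemize}
\item The edges are split into \emph{classes} by color. The \emph{leader} of a class is its edge of least priority.
\item The \emph{hook} is the edge of least priority among those whose color is marked, if there are any.
\item A class is \emph{closed} if there is no hook, or if the priority of its leader is at most that of the hook. The leaders of closed classes, which include the hook, belong to $H$.
\item The edges of all other classes are \emph{promoted}. They belong to $E_{i+1}$, and their color there is the level-$i$ color of the hook.
\end{itemize}

We use two independent chains, of lengths $\ell:=\lceil (k-1)/2\rceil$ and $\ell':=\lfloor (k-1)/2\rfloor$. The first designates the endpoint with the smaller identifier, and the second designates the other endpoint. An edge that reaches the last level of both chains is put in a \emph{bucket} indexed by the ordered pair of its two final colors. One edge of each nonempty bucket belongs to $H$.

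\subsection{The Update Algorithm}

For every vertex and level we store the hook and a list of the nonempty classes. Each class stores its edges and its leader, and can be found by color through a dictionary.

An \emph{operation at level $i$} adds a colored edge to $E_i$ or removes one. A change of color is a removal followed by an addition. An update of $G$ is one operation at level $0$ of each chain. We process the levels in increasing order, one operation at a time. An operation at the last level only changes the buckets, in constant time. At the other levels we use the following procedure.

\proc{$\textsf{apply}(x,i)$}{Adds or removes the colored edge $x$ at its owner, and queues the resulting operations for level $i+1$.}

Let $F$ be the set of colored edges of this owner, after the addition or before the removal, so that $x\in F$. With respect to $F$, let $C_x$ be the class of $x$, let $\Gamma$ be the set of promoted edges, and let $D$ be the number of closed classes other than $C_x$. We must pass between the states for $F$ and $F\setminus\{x\}$. There are three cases, which can be told apart in constant time.
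\begin{itemize}
\item \textbf{Case 1: $x$ is not a leader in $F$.} The leaders and the hook are the same in both states. We only add or remove $x$, and queue an operation if it is promoted.
\item \textbf{Case 2: $x$ is a leader but not the hook in $F$.} The hook is the same in both states. We scan $C_x$, find its leader, and update the status of its edges.
\item \textbf{Case 3: $x$ is the hook in $F$.} We scan $C_x$ and the list of classes to find the new hook and the closed classes. In $F\setminus\{x\}$ the hook has larger priority or does not exist, so the other $D$ closed classes are closed in both states. Only the edges of $C_x$ and $\Gamma$ need updating. An edge of $C_x$ causes at most one operation, since it is not promoted in $F$. An edge of $\Gamma$ causes at most two.
\end{itemize}

\begin{observation}\label{obs:op}
Let $I$ and $I'$ indicate that $x$ is a leader in $F$ and that $x$ is the hook in $F$, respectively. Then $\textsf{apply}(x,i)$ queues at most $1+I|C_x|+2I'|\Gamma|$ operations and takes time $O(1+I|C_x|+I'|\Gamma|+I'D)$.
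\end{observation}

\section{The Analysis of the $O(2^k)$-Update Time Algorithm}

\subsection{Stretch and Size}

\begin{claim}
$H$ spans every edge of $G$.
\end{claim}
\begin{proof}
We first show by induction that for $x\in E_i$, the graph $H$ has a walk of length $i$ from $\tail_i(x)$ to $\chi_i(x)$. This is trivial for $i=0$. Suppose that $v$ promotes $x$ from level $i$, and let $y$ be its hook. Then $\tail_{i+1}(x)=v$, the edge $y\in H$ joins $v$ to $\tail_i(y)$, and $\chi_{i+1}(x)=\chi_i(y)$. This gives the inductive step.

Suppose that $x$ lies in a closed class at some level $i$ of either chain, with leader $y\in H$. The two edges share their owner, and their tails are joined through their common color. So the endpoints of $x$ are within distance $2i+1\le2k-1$ in $H$.

Otherwise $x$ shares a bucket with some $y\in H$. Their smaller endpoints are within distance $2\ell$ in $H$, and their larger endpoints are within distance $2\ell'$. This gives a walk of length at most $2\ell+2\ell'+1=2k-1$.
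\end{proof}

\begin{claim}
After each update, $\Ex|H|=O(kn^{1+1/k})$.
\end{claim}
\begin{proof}
Fix a vertex and a level other than the last. Condition on the lower levels and on the priorities, and order the classes by their leaders. The closed classes are those up to and including the first with a marked color, or all of them if there is none. Their expected number is at most $1/p$. Over both chains this gives at most $(k-1)n/p$ edges in expectation.

A color at level $i$ is a vertex that is marked at all levels below $i$. The chains are independent, so the expected number of nonempty buckets is at most $np^{\ell}\cdot np^{\ell'}=n^2p^{k-1}\le n^{1+1/k}$.
\end{proof}

\subsection{Runtime Analysis}

The following lemma is proved in Section~\ref{sec:prob1}.

\begin{lemma}\label{lem:op}
Fix a set $F$ of colored edges and an edge $x\in F$. Over the choice of marks and priorities, each of $I|C_x|$, $I'|\Gamma|$ and $I'D$ has expectation at most $1$.
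\end{lemma}

The sequence of operations at level $i$ is determined by the updates and the random choices of the lower levels. Condition on those choices. By Observation~\ref{obs:op} and Lemma~\ref{lem:op}, each operation at level $i$ takes constant expected time and queues at most four operations in expectation. An update therefore causes at most $4^i$ operations at level $i$ in expectation. Since $\ell'\le\ell\le k/2$, we obtain our first theorem.

\begin{theorem}\label{thm:const}
For every integer $k\ge1$, a $(2k-1)$-spanner of an initially empty $n$-vertex graph can be maintained under edge insertions and deletions as follows. Against an oblivious adversary, each update takes $O(2^k)$ expected time, and the expected size after each update is $O(kn^{1+1/k})$.
\end{theorem}

\section{An $O(\log^2 n)$-Update Time Algorithm}\label{sec:alg2}

We now turn to the main algorithm, which does not rely on Section~\ref{sec:alg1}. Let $q$ be the power of two with $2n^{1/k}\le q<4n^{1/k}$. Then
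\begin{equation}\label{eq:q}
nq^{-k}\le 1/2\qquad\text{and}\qquad k\log q=O(\log n).
\end{equation}
Our target size is $O(nq)$. Sections~\ref{sec:clust}--\ref{sec:dec} describe a structure $\mathcal D(\lambda)$ that maintains a partial spanner under deletions, where $\lambda$ is any power of two with $1\le\lambda\le q/2$. In these sections $m\ge1$ is the initial number of edges and $\deg_0(v)$ is the initial degree of $v$. Insertions are handled in Sections~\ref{sec:layers} and~\ref{sec:full}.

\subsection{Ranks and Clusterings}\label{sec:clust}

We use the clustering of \cite{MPX13} in multiplicative form. Every vertex $c$ draws an independent uniform \emph{rank} $U_c\in(0,1)$. Fix a \emph{base} $Q\ge2$ that is a power of two. The \emph{offer} of $c$ to $v$ is $U_cQ^{d(c,v)}$, which is infinite if $c$ and $v$ are disconnected. The \emph{score} of $v$ is its least offer,
\[
s(v):=\min_{c\in V}U_cQ^{d(c,v)}=\min\Big\{U_v,\ Q\cdot\min_{u:\,uv\in E}s(u)\Big\}.
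\]
The minimizing vertex is the \emph{center} $c(v)$, and $h(v):=d(c(v),v)$ is the \emph{depth} of $v$. Almost surely, no two ranks have a ratio that is an integer power of two. Hence the score determines both the center and the depth. An edge $uv$ is \emph{tight for $v$} if $s(v)=Qs(u)$.

\begin{observation}\label{obs:clust}
The following properties are immediate from the definitions.
\begin{enumerate}[label=(\roman*)]
\item Scores are less than $1$. Deleting an edge never decreases an offer or a score.
\item For an edge $uv$, the offer of $c(u)$ to $v$ is at most $Qs(u)$.
\item A vertex $v$ has a tight edge if and only if $h(v)>0$. If $uv$ is tight for $v$, then $c(u)=c(v)$ and $h(u)=h(v)-1$.
\end{enumerate}
\end{observation}

We store the tight edges of each vertex in a list. The first edges of these lists form the \emph{forest} of the clustering. By (iii), it contains a path of length $h(v)$ from each $v$ to $c(v)$. We call the ranks \emph{admissible} if all of them exceed $q^{-k}$. By \eqref{eq:q} this has probability at least $1/2$.

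\medskip\noindent\textbf{Remark.} Real arithmetic is not needed. Write $U_c=2^{-J_c}M_c$ with $J_c$ an integer and $M_c\in[1,2)$. Then $J_c$ is geometric, and $M_c$ is uniform and independent of $J_c$. We only compare powers of two and ranks multiplied by powers of two. It therefore suffices to draw the $J_c$ and a random permutation giving the order of the $M_c$.

\medskip
We update a clustering by the standard two-stage method for shortest paths \cite{ES81,RR96}.

\proc{$\textsf{repair}(x)$}{Updates the scores and the tight lists after the deletion of an edge $x$.}

First remove $x$ from the tight lists. Whenever the list of a vertex $v$ becomes empty, add $v$ to a set $A$ and remove every edge $vw$ from the list of $w$. When this process stops, give each $v\in A$ a tentative score: the minimum of $U_v$ and of $Qs(u)$ over its neighbors $u\notin A$. Run Dijkstra's algorithm inside $A$, where crossing an edge multiplies a value by $Q$. Finally, recompute the tightness of all edges incident on $A$.

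\begin{claim}\label{clm:repair}
$A$ is exactly the set of vertices whose score changes. For admissible ranks, $\textsf{repair}$ takes $O(\log n+\sum_{v\in A}\deg_0(v))$ time, and a clustering can be computed from scratch in $O(n+m)$ time.
\end{claim}
\begin{proof}
A vertex of depth $0$ keeps its score. We show that a vertex $v$ of positive depth keeps its score if and only if some surviving edge $uv$ was tight for $v$ and $u$ keeps its score. The ``if'' direction is clear. Conversely, if $v$ keeps its score, then it has a tight edge $uv$ after the deletion, and
\[
s(v)/Q\le s^{\mathrm{old}}(u)\le s^{\mathrm{new}}(u)=s(v)/Q .
\]
So $uv$ was tight before, and $u$ keeps its score. The description of $A$ follows by induction on depth.

All tentative scores lie in $(q^{-k},1)$. We implement the priority queue as an array of lists, one for each binary exponent. By \eqref{eq:q} there are $O(\log n)$ lists. Since $Q\ge2$, a vertex cannot improve another vertex in its own list, so each list can be processed in any order. The time bound follows. To compute a clustering from scratch, take $A=V$.
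\end{proof}

\subsection{Buckets and Exceptions}\label{sec:keys}

The structure $\mathcal D(\lambda)$ keeps two clusterings with the \emph{same} ranks and with bases
\[
Q_1:=q/\lambda\qquad\text{and}\qquad Q_2:=q\lambda.
\]
Their scores, centers and depths are written $s_i,c_i,h_i$ for $i\in\{1,2\}$. A vertex $v$ is \emph{rich} if $s_1(v)\le\lambda^{-k}$, and \emph{poor} otherwise. Every edge has a \emph{key} of one of three types. When we name its endpoints $u,v$ below, ties are broken by identifiers.
\begin{itemize}
\item \textbf{Type 1: some endpoint is rich.} Name the endpoints so that $s_1(u)\le s_1(v)$. Then $u$ is rich. The key is $(1,v,c_1(u))$.
\item \textbf{Type 2: both endpoints are poor and can be named so that $s_2(u)\le s_2(v)/\lambda^2$.} The key is $(2,v,c_2(u))$.
\item \textbf{Type 3: all other edges $uv$.} The key is $(3,\{c_2(u),c_2(v)\})$. The two centers may coincide.
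\end{itemize}
Every key $\kappa$ has a \emph{bucket} of edges. A key of type 3 also has a counter $\cnt(\kappa)$, initially zero. We store the nonempty buckets and the nonzero counters in a dictionary.

\proc{$\textsf{place}(x)$}{Computes the key $\kappa$ of $x$. If $\kappa$ has type 3 and $\cnt(\kappa)<\lambda^8$, increments $\cnt(\kappa)$ and adds $x$ to $X$. Otherwise puts $x$ in the bucket of $\kappa$.}

In the first case we say that $x$ is \emph{set aside under $\kappa$}. The edge is not placed again until the ranks are redrawn, even if its key changes, so it is charged to a single key. (Assadi and Solomon \cite{AS21} freeze edges in a similar way to avoid repeated charges in hypergraph matching.) Edges of $X$ remain in the graph on which the clusterings are computed. Counters are never decremented.

The subgraph $H$ consists of the two forests and the first edge of every nonempty bucket.

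\subsection{Handling Deletions}\label{sec:dec}

The execution is divided into \emph{epochs}, one for each choice of ranks. Let $K$ be a sufficiently large absolute constant. A counter $W$ measures the work done in the current epoch. We maintain the following after initialization and after every deletion.

\begin{invariant}\label{inv:main}
The ranks are admissible, and every edge outside $X$ is in the bucket of its current key. Moreover, the following three \emph{budgets} are respected:
\begin{enumerate}[label=(\roman*)]
\item $W\le Km$;
\item $|H|\le Knq/\lambda$;
\item at most $Knq\lambda^7$ edges have been set aside in the current epoch.
\end{enumerate}
\end{invariant}

\proc{$\textsf{restart}$}{Begins a new epoch on the current graph. It is also used for initialization.}

Clear $X$, the buckets and all counters, including $W$, and draw fresh ranks. If they are admissible, compute both clusterings and place every edge. If the ranks are not admissible or a budget is violated, the epoch ends at once and we call $\textsf{restart}$ again.

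\proc{$\textsf{delete}(x)$}{Processes the deletion of an edge $x$.}

Remove $x$ from the graph and from its bucket or from $X$. Run $\textsf{repair}(x)$ in both clusterings. For every change of a score $s_i(v)$, add $\deg_0(v)$ to $W$. After both repairs, take each edge outside $X$ that has an endpoint with a changed score, remove it from its bucket, and place it again. The keys of all other edges are unchanged. If a budget is now violated, call $\textsf{restart}$.

The net changes to $H$ and $X$ are reported only once Invariant~\ref{inv:main} holds again.

\subsection{Layers}\label{sec:layers}

We use the method of \cite{BS80} with integer parameters $b\ge n$, $B\ge2$ and $L\ge1$. The edges are partitioned into a \emph{buffer} $E_0$ and \emph{layers} $E_1,\dots,E_L$. Each nonempty layer $E_j$ has its own instance of $\mathcal D(\lambda)$, with output $(H_j,X_j)$. A deleted edge is removed from the part that contains it. An inserted edge enters the buffer.

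After insertion number $zb$, for $z=1,2,\dots$, let $j\le L$ be the largest index such that $B^{j-1}$ divides $z$. We \emph{rebuild} layer $j$: we discard the instances of layers $1,\dots,j$, move $E_0,\dots,E_{j-1}$ into $E_j$, and start a fresh instance on $E_j$.

One special case serves as a subroutine. The structure $\mathcal S(B,L)$ uses layers with $b=nq$ and $\lambda=1$, and outputs $E_0\cup H_1\cup\dots\cup H_L$.

\subsection{The Update Algorithm}\label{sec:full}

We may assume that $n$ exceeds a suitable absolute constant, since otherwise we can output $G$ itself. Let $\lambda$ be the least power of two with $\lambda\ge\log n$.

We maintain a \emph{residual graph} $R\subseteq G$, together with a subgraph $H^*$ of $G$ that spans all edges outside $R$. We run $\mathcal S(\lambda,9)$ on $R$, and output the union of its spanner with $H^*$. After each update of $G$, we pass it the net changes to $R$, deletions first. All structures use independent randomness. Since $q$ and $\lambda$ are powers of two, one of the following cases applies.

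\subsubsection*{Case 1: $\lambda\le q/2$}

We keep $G$ in layers that run $\mathcal D(\lambda)$, with $b=nq\lambda^8$, $B=2$ and $L=\lceil2\log n\rceil$. We set
\[
H^*:=H_1\cup\dots\cup H_L,\qquad R:=E_0\cup X_1\cup\dots\cup X_L.
\]

\subsubsection*{Case 2: $q\le\lambda$}

Here $n^{1/k}<\log n$, so $k\ge3$ for large $n$. Let $k':=\lfloor k/3\rfloor\ge k/5$. At the start, choose a uniformly random set $S$ of $\lceil n/\lambda^6\rceil$ vertices. Every edge receives a random priority when it is inserted.

A vertex $v$ is \emph{attached} if it has a neighbor in $S$. Its \emph{star edge} is then its edge of least priority among those leading to $S$, and $\sigma(v)\in S$ is the other endpoint of this edge. The graph $R$ consists of the edges with an unattached endpoint.

Every other edge $uv$ with $\sigma(u)\ne\sigma(v)$ is stored in a list for the pair $\{\sigma(u),\sigma(v)\}$. The pairs with nonempty lists form a simple graph $G'$ on $S$. We maintain a $(2k'-1)$-spanner $H'$ of $G'$ by running $\mathcal S(2,\lceil2\log n\rceil)$ with $|S|$ and $k'$ in place of $n$ and $k$. The subgraph $H^*$ consists of the star edges and, for each edge of $H'$, the first edge of its list.

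On an insertion, we compare the new edge with the star edges of its endpoints. When the star edge of $v$ is deleted, we scan the edges of $v$ for a new one. Whenever the star edge of $v$ appears, changes or disappears, we move each edge of $v$ to its correct list or to $R$.

\section{The Analysis of the $O(\log^2 n)$-Update Time Algorithm}

We first analyze $\mathcal D(\lambda)$ for an arbitrary power of two $\lambda$ with $1\le\lambda\le q/2$.

\subsection{Stretch}

The next claim is the reason for using the same ranks in both clusterings.

\begin{claim}\label{clm:depth}
Suppose that the ranks are admissible. A rich vertex $v$ has $h_1(v)\le k-1$. A poor vertex $v$ has $h_2(v)\le(k-1)/2$. If $\lambda=1$, every vertex is rich.
\end{claim}
\begin{proof}
If $v$ is rich, then $q^{-k}Q_1^{h_1(v)}<s_1(v)\le\lambda^{-k}$. Thus $Q_1^{h_1(v)}<Q_1^k$, and $h_1(v)\le k-1$.

If $v$ is poor, let $c=c_2(v)$ and $h=h_2(v)$. The offer of $c$ in the first clustering gives
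\[
\lambda^{-k}<s_1(v)\le U_cQ_1^{h}=\lambda^{-2h}\,U_cQ_2^h=\lambda^{-2h}s_2(v)<\lambda^{-2h}.
\]
This is impossible for $\lambda=1$. For $\lambda>1$ it gives $2h\le k-1$.
\end{proof}

\begin{lemma}\label{lem:stretch}
Under Invariant~\ref{inv:main}, $(H,X)$ is a partial spanner. If $\lambda=1$, then $X=\emptyset$.
\end{lemma}
\begin{proof}
Let $uv\notin X$. Suppose that its key is $(i,v,c)$ with $i\in\{1,2\}$. Then $H$ contains an edge $u'v$ with the same key, so $c_i(u)=c_i(u')=c$. The vertices $u$ and $u'$ are both rich if $i=1$, and both poor if $i=2$. In either case Claim~\ref{clm:depth} bounds their depths in clustering $i$ by $k-1$. The walk from $u$ to $c$ to $u'$ in the forest, followed by $u'v$, has length at most $2k-1$.

Suppose that the key has type 3. Then $H$ contains an edge $u'v'$ with $c_2(u')=c_2(u)$ and $c_2(v')=c_2(v)$, and $u,v,u',v'$ are all poor. Walk from $u$ to $u'$ through their center, cross $u'v'$, and walk from $v'$ to $v$ through their center. The length is at most $4\cdot\frac{k-1}{2}+1=2k-1$.

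For $\lambda=1$ all keys have type 1, so no edge is set aside.
\end{proof}

\subsection{Epochs}

Let $G_t$ be the graph after $t$ deletions and let $d_t$ be its distance function. For a base $Q$, define
\[
Z_t(v):=\sum_{c\in V}Q^{-d_t(c,v)}\in[1,n].
\]
This quantity is nonincreasing in $t$ and does not depend on the ranks. Fix an interval of times $[t_0,t_1]$ and put $\Delta(v):=\log Z_{t_0}(v)-\log Z_{t_1}(v)$.

\begin{definition}
Suppose that the same ranks are used throughout $[t_0,t_1]$. For $\alpha\ge1$, let $P_\alpha(v)$ be the set of ordered pairs $(c,c')$ such that, at some time in this interval, $c$ is the center of $v$ and the offer of $c'$ to $v$ is at most $\alpha\, s(v)$.
\end{definition}

The following lemma is proved in Section~\ref{sec:prob2}.

\begin{lemma}\label{lem:stable}
Draw the ranks independently of $G_{t_0},\dots,G_{t_1}$, with no conditioning on admissibility. For every base $Q\ge2$ and every vertex $v$:
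\begin{enumerate}[label=(\roman*)]
\item the expected number of changes of $s(v)$ during $[t_0,t_1]$ is at most $4\Delta(v)$;
\item $\Ex|P_\alpha(v)|=O(\alpha(1+\Delta(v)))$ for every $\alpha\ge1$, with an absolute hidden constant.
\end{enumerate}
\end{lemma}

We write $Z^i_t$, $\Delta^i$ and $P^i_\alpha$ for these objects with base $Q_i$, and define
\[
T_1:=\sum_v|P^1_{q/\lambda}(v)|,\qquad T_2:=\sum_v|P^2_{q/\lambda}(v)|,\qquad T_3:=\sum_v|P^2_{q\lambda^3}(v)|.
\]

\begin{claim}\label{clm:count}
Start an epoch on $G_{t_0}$ and run it until time $t_1$, ignoring admissibility and the budgets. Then $|H|\le2n+T_1+T_2+T_3/\lambda^4$ at every time in $[t_0,t_1]$, and at most $\lambda^4T_3$ edges are set aside in total.
\end{claim}
\begin{proof}
The forests have at most $2n$ edges. We count the nonempty buckets using Observation~\ref{obs:clust}(ii).

If $uv$ has key $(1,v,c)$, the offer of $c$ to $v$ in the first clustering is at most $Q_1s_1(u)\le(q/\lambda)s_1(v)$. Hence $(c_1(v),c)\in P^1_{q/\lambda}(v)$, and at most $T_1$ buckets of type 1 are nonempty.

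If $uv$ has key $(2,v,c)$, the offer of $c$ to $v$ in the second clustering is at most $Q_2s_2(u)\le(q/\lambda)s_2(v)$. Hence at most $T_2$ buckets of type 2 are nonempty.

For a key $\kappa$ of type 3, let $V_\kappa$ be the set of endpoints of all edges set aside under $\kappa$ during the run. Let $v\in V_\kappa$, and consider the time at which an edge $uv$ was set aside under $\kappa$. This edge was not of type 2, so $s_2(u)<\lambda^2s_2(v)$. The offer of $c_2(u)$ to $v$ was therefore at most $q\lambda^3s_2(v)$, which gives $(c_2(v),c_2(u))\in P^2_{q\lambda^3}(v)$. This pair determines $\kappa$. Consequently,
\[
\sum_\kappa|V_\kappa|\le T_3 .
\]
No edge is set aside twice and the graph is simple, so $\cnt(\kappa)\le|V_\kappa|^2$. The bucket of $\kappa$ can be nonempty only if $\cnt(\kappa)=\lambda^8$, which forces $|V_\kappa|\ge\lambda^4$. There are at most $T_3/\lambda^4$ such keys. Finally, $\cnt(\kappa)\le\min\{\lambda^8,|V_\kappa|^2\}\le\lambda^4|V_\kappa|$, and summing over $\kappa$ bounds the number of edges set aside.
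\end{proof}

\begin{lemma}\label{lem:epochs}
The expected number of epochs is $O(\log n)$.
\end{lemma}
\begin{proof}
Consider the potential
\[
\Phi_t:=\sum_{i=1}^2\sum_{v\in V}\Big(\frac1n+\frac{\deg_0(v)}m\Big)\log Z^i_t(v).
\]
It is nonincreasing and lies in $[0,6\log n]$. A \emph{phase} is a maximal interval of times on which $\lfloor\Phi_t\rfloor$ is constant. There are at most $6\log n+1$ phases, and they depend only on the graph and the deletion sequence.

Condition on the history up to the start of some epoch, just before its ranks are drawn. Suppose that it starts on $G_{t_0}$, and let $t_1$ be the last time in the phase of $t_0$. Since $\Phi_{t_0}-\Phi_{t_1}<1$,
\[
\sum_{i,v}\Delta^i(v)\le n\qquad\text{and}\qquad\sum_{i,v}\deg_0(v)\Delta^i(v)\le m .
\]
Consider the run in Claim~\ref{clm:count}. Its ranks are fresh, so Lemma~\ref{lem:stable} applies. By part (i), the final value of $W$ has expectation at most $4m$. By part (ii), $\Ex[T_1+T_2]=O(nq/\lambda)$ and $\Ex[T_3]=O(nq\lambda^3)$. Also $2n\le nq/\lambda$. By Claim~\ref{clm:count}, the maximum of $|H|$ during the run has expectation $O(nq/\lambda)$, and the number of edges set aside has expectation $O(nq\lambda^7)$.

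For large enough $K$, Markov's inequality shows that each of the three budgets is violated during the run with probability at most $1/12$. The ranks are inadmissible with probability at most $1/2$. So with probability at least $1/4$, the epoch passes every check up to and including time $t_1$. In that event it is the last epoch to start in this phase. This holds for every history, so at most four epochs start in each phase in expectation.
\end{proof}

\begin{lemma}\label{lem:dec}
$\mathcal D(\lambda)$ maintains a partial spanner $(H,X)$ under deletions, with $|H|=O(nq/\lambda)$ and $|X|=O(nq\lambda^7)$ at all times. Its expected total time is $O((n+m)\log n)$. The expected total number of reported insertions into $X$, including the initial ones, is $O(nq\lambda^7\log n)$.
\end{lemma}
\begin{proof}
The first statement follows from Invariant~\ref{inv:main} and Lemma~\ref{lem:stretch}.

By Claim~\ref{clm:repair}, setting up an epoch takes $O(n+m)$ time. A deletion takes $O(\log n)$ time plus time proportional to the increase of $W$. One deletion increases $W$ by at most $4m$, so $W\le(K+4)m$ when an epoch ends. The total time is thus $O(m\log n)$ plus $O(n+m)$ per epoch.

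Changes are reported only while the budgets hold, so each epoch reports at most $Knq\lambda^7$ insertions into $X$. Lemma~\ref{lem:epochs} completes the proof.
\end{proof}

With no deletions, and with $\lambda$ rounded down to a power of two, this gives the static statement in the abstract.

\subsection{Runtime Analysis}

\begin{lemma}\label{lem:layers}
Consider layers with parameters $b,B,L$ and a fixed sequence of $\tau$ updates. Let $\tau'$ be the number of insertions after which the graph has more than $bB^L$ edges. The expected total time is $O(\tau BL\log n+\tau'n^2\log n)$. Moreover, whatever the number of edges, $\mathcal S(B,L)$ always outputs a $(2k-1)$-spanner of size $O(Lnq)$.
\end{lemma}
\begin{proof}
The partition into layers depends only on the updates. Each instance therefore faces an oblivious deletion sequence, and Lemma~\ref{lem:dec} applies to it.

Layer $j$ is rebuilt at most $\tau/(bB^{j-1})$ times. For $j<L$, the parts $E_0,\dots,E_j$ are all emptied once every $bB^j$ insertions, so $|E_j|\le bB^j$. The same bound holds for $j=L$, except in at most $\tau'$ rebuilds. An instance with at most $bB^j$ edges takes $O(bB^j\log n)$ expected time over its lifetime, and any instance takes $O(n^2\log n)$. Summing gives the time bound.

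In $\mathcal S(B,L)$ we have $\lambda=1$, so by Lemma~\ref{lem:stretch} each $H_j$ spans all of $E_j$. The buffer and each $H_j$ have $O(nq)$ edges.
\end{proof}

We now return to the algorithm of Section~\ref{sec:full}, where $\log n\le\lambda<2\log n$.

\begin{lemma}\label{lem:reduce}
In both cases the following hold for every fixed sequence of $\tau$ updates.
\begin{enumerate}[label=(\roman*)]
\item $H^*$ always has $O(nq)$ edges and spans every edge outside $R$.
\item Maintaining $H^*$ and $R$ takes $O(\tau\log^2n)$ expected time, and $R$ undergoes $O(\tau)$ changes in expectation.
\item The expected number of insertions into $R$ after which $|R|>nq\lambda^9$ is at most $2\tau n^{-8}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Deletions are applied to $R$ before insertions. So during an update, each insertion leaves $R$ no larger than it is at the end of that update.

\smallskip\noindent\emph{Case 1.} An edge outside $R$ lies in $E_j\setminus X_j$ for some layer $j$, and is spanned by $H_j$. Also $|H^*|=O(Lnq/\lambda)=O(nq)$. This proves (i).

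Since $b2^L\ge n^2$, Lemma~\ref{lem:layers} bounds the expected time by $O(\tau\log^2n)$. At most $\tau$ edges enter the buffer. At most $\tau/b$ instances are created, and each inserts $O(nq\lambda^7\log n)=O(b)$ edges into $R$ in expectation. Hence $R$ receives $O(\tau)$ insertions in expectation, and it cannot receive more deletions than insertions. This proves (ii).

After every update, $|R|\le b+LKnq\lambda^7=O(nq\lambda^8)$, which is at most $nq\lambda^9$ for large $n$. So the number in (iii) is zero.

\smallskip\noindent\emph{Case 2.} Let $uv\notin R$. Then $\sigma(u)$ and $\sigma(v)$ are equal or adjacent in $G'$, so $H'$ joins them by a path of at most $2k'-1$ edges. Each edge of this path corresponds to a walk of length three in $H^*$: a star edge, the first edge of its list, and another star edge. Adding the star edges of $u$ and $v$ gives a walk of length at most
\[
3(2k'-1)+2=6k'-1\le2k-1 .
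\]
We have $|S|^{1/k'}\le n^{5/k}\le\lambda^5$, so Lemma~\ref{lem:layers} gives $|H'|=O(\log n\cdot|S|\lambda^5)=O(n)$. There are at most $n$ star edges. This proves (i).

Consider an update of an edge $uv$. Of the graphs before and after it, take the one containing $uv$, and let $\delta$ be the degree of $v$ there. The star edge of $v$ is affected only if $uv$ is its star edge in that graph. The choice of $S$ and the priorities treat the $\delta$ edges of $v$ symmetrically, so this has probability at most $1/\delta$. When it happens, we spend $O(\delta)$ time and make $O(\delta)$ changes to $G'$ and $R$. The same holds for $u$, and no other star edge is affected. Thus each update causes $O(1)$ changes to $G'$ and $R$ in expectation. The changes to $G'$ are independent of the random choices used to maintain $H'$, so by Lemma~\ref{lem:layers} each costs $O(\log^2n)$ expected amortized time. This proves (ii).

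After a fixed update, a vertex of degree at least $10\lambda^7$ is unattached with probability at most
\[
(1-\lambda^{-6})^{10\lambda^7}\le e^{-10\lambda}\le n^{-10}.
\]
So with probability at least $1-n^{-9}$ we have $|R|\le10n\lambda^7\le nq\lambda^9$. An update inserts at most $2n$ edges into $R$, and (iii) follows.
\end{proof}

It remains to account for the structure $\mathcal S(\lambda,9)$ that runs on $R$. Nothing it does affects $R$, so its update sequence is independent of its own random choices. Condition on that sequence, apply Lemma~\ref{lem:layers}, and take expectations using Lemma~\ref{lem:reduce}. Its expected total time is
\[
O\big(\tau\lambda\log n+\tau n^{-8}\cdot n^2\log n\big)=O(\tau\log^2n).
\]
Its output always has $O(nq)$ edges and spans $R$. Together with Lemma~\ref{lem:reduce}, this proves our main theorem.

\begin{theorem}\label{thm:main}
For every integer $k\ge1$, there is a randomized algorithm that maintains a subgraph of an initially empty $n$-vertex graph under edge insertions and deletions, with the following guarantees. After every update, the subgraph is a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges. Any sequence of $\tau$ updates chosen by an oblivious adversary takes $O(\tau\log^2n)$ expected time, after $O(n)$ preprocessing time. The hidden constants are independent of $k$.
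\end{theorem}

In particular, $k=\lceil\log n\rceil$ gives stretch $O(\log n)$ with $O(n)$ edges.

\section{Details of the Probabilistic Analysis for $O(2^k)$ Update Time}\label{sec:prob1}

\begin{proof}[Proof of Lemma~\ref{lem:op}]
Call a class marked if its color is marked. The edge $x$ is the leader of $C_x$ with probability $1/|C_x|$, so $\Ex[I|C_x|]=1$.

For an edge $y\in F\setminus C_x$ with class $C_y$, let $\mathcal A(x,y)$ be the event that $x$ is the hook and $y$ is promoted. Let $M$ be the union of the marked classes other than $C_x$ and $C_y$. Then $\mathcal A(x,y)$ occurs exactly when $C_x$ is marked and $x$ has the least priority in $C_x\cup C_y\cup M$. Whether $C_y$ is marked plays no role. Hence
\[
\Pr[\mathcal A(x,y)]=p\cdot\Ex\Big[\frac1{|C_x|+|C_y|+|M|}\Big]=\Pr[\mathcal A(y,x)] .
\]
When $x$ is the hook, no edge of $C_x$ is promoted. The events $\mathcal A(y,x)$ for different $y$ are disjoint, because there is at most one hook. Therefore
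\[
\Ex[I'|\Gamma|]=\sum_{y\in F\setminus C_x}\Pr[\mathcal A(x,y)]=\sum_{y\in F\setminus C_x}\Pr[\mathcal A(y,x)]\le1 .
\]

Finally, order the classes other than $C_x$ by the priorities of their leaders. Let $D'$ be the length of the initial run of unmarked classes in this order. Then $\Ex[D']\le1/p$, and $D'$ is independent of the mark of $C_x$. If $x$ is the hook, then $C_x$ is marked and $D\le D'$. Hence $\Ex[I'D]\le p\cdot\Ex[D']\le1$.
\end{proof}

\section{Details of the Probabilistic Analysis for $O(\log^2n)$ Update Time}\label{sec:prob2}

Fix the vertex $v$ and the base $Q$. Write $w_t(c):=Q^{-d_t(c,v)}$ and $Z_t:=\sum_cw_t(c)$, and let $\xi_t$ be the score of $v$ at time $t$. The offer of $c$ at time $t$ is $U_c/w_t(c)$. We repeatedly use $\Pr[U_c>y]\le e^{-y}$ for $y\ge0$.

\begin{proof}[Proof of Lemma~\ref{lem:stable}(i)]
Let $w_t(c)>0$. Conditioning on $U_c=y$ gives
\[
\Pr[c\text{ is the center of $v$ at time }t]\le\int_0^1\exp\Big(-y\,\frac{Z_t-w_t(c)}{w_t(c)}\Big)\,dy\le\frac{2w_t(c)}{Z_t}.
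\]
For the last step, bound the integral by $1$ if $w_t(c)\ge Z_t/2$, and by $w_t(c)/(Z_t-w_t(c))$ otherwise.

Let $V_t$ be the set of vertices whose distance to $v$ increases from time $t$ to time $t+1$. This set does not depend on the ranks. The score of $v$ can change only if its center at time $t$ is in $V_t$. Since $Q\ge2$, each $c\in V_t$ has $w_t(c)\le2(w_t(c)-w_{t+1}(c))$. Thus
\[
\Pr[\xi_{t+1}\ne\xi_t]\le\sum_{c\in V_t}\frac{2w_t(c)}{Z_t}\le4\,\frac{Z_t-Z_{t+1}}{Z_t}\le4\ln\frac{Z_t}{Z_{t+1}} .
\]
The sum over $t_0\le t<t_1$ telescopes to $4\ln(Z_{t_0}/Z_{t_1})\le4\Delta(v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}(ii)]
Split $[t_0,t_1]$ into maximal intervals on which $\lfloor\log Z_t\rfloor$ is constant. There are at most $\Delta(v)+2$ of them. It suffices to show that one such interval $[t',t'']$ contributes $O(\alpha)$ pairs in expectation. Put $Z:=Z_{t''}$, so that $Z_{t'}\le2Z$.

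Let $Y:=Z\,\xi_{t''}$. By independence of the ranks,
\begin{equation}\label{eq:tail}
\Pr[Y>y]=\prod_c\Pr\big[U_c>y\,w_{t''}(c)/Z\big]\le e^{-y}.
\end{equation}
Let $N(y)$ be the number of vertices whose offer to $v$ at time $t'$ is at most $y/Z$. For fixed $y\ge1$, this is a sum of independent indicators with mean at most $yZ_{t'}/Z\le\mu$, where $\mu:=2y$. Its $j$-th factorial moment is at most $\mu^j$. Hence
\begin{equation}\label{eq:moment}
\Ex[N(y)^4]\le\mu^4+6\mu^3+7\mu^2+\mu\le16\mu^4=(4y)^4 .
\end{equation}

Suppose that a pair $(c,c')$ is contributed at a time $t\in[t',t'']$. At that time the offer of $c$ equals $\xi_t$, and the offer of $c'$ is at most $\alpha\xi_t$. Offers and scores are nondecreasing. So at time $t'$ the two offers are at most $Y/Z$ and $\alpha Y/Z$, respectively. The interval therefore contributes at most $N(Y)N(\alpha Y)$ pairs.

We split according to the value of $\lceil Y\rceil$, use that $N$ is nondecreasing, and apply H\"older's inequality with exponents $2,4,4$. By \eqref{eq:tail} and \eqref{eq:moment},
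\[
\Ex[N(Y)N(\alpha Y)]\le\sum_{i\ge1}\Ex\big[\one_{Y>i-1}\,N(i)\,N(\alpha i)\big]\le\sum_{i\ge1}e^{-(i-1)/2}\cdot4i\cdot4\alpha i=O(\alpha).\qedhere
\]
\end{proof}

\end{document}
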